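# Optimal Deterministic Approximation of k-Median and k-Means in Õ(nk) Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the best approximation ratio that a deterministic algorithm can achieve for metric $k$-median in $\tilde O(nk)$ time. It is $\Theta(\log n/(\log k+\log\log n))$, and for $k$-means it is the square of this quantity. This answers a question of Costa and Farokhnejad (ICALP 2025), who proved the lower bounds and gave upper bounds of $O(\log(n/k))$ and $O(\log^2(n/k))$. In particular, for $k\ge n^\varepsilon$ the ratio is constant. For such $k$, on unweighted inputs of polynomial aspect ratio, the running time can be made $O(nk)$, which is optimal even for randomized algorithms. The algorithm combines the reverse greedy analysis of Chrobak, Kenyon and Young with a new deterministic compression theorem.

## 1. Introduction

The input is a metric space $(X,d)$ on $n\ge4$ points, weights $w(x)\ge0$, and an integer $1\le k<n$. We seek a set $S\subseteq X$ of at most $k$ centers minimizing
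$$\sum_{x\in X}w(x)\,d(x,S)^p .$$
The case $p=1$ is $k$-median and the case $p=2$ is $k$-means. Distance queries and arithmetic operations take unit time. We write $\Delta$ for the ratio of the largest distance to the smallest nonzero distance. As in [CF25], $\tilde O$ hides factors polylogarithmic in $n$ and $\Delta$. Logarithms are to base 2.

### Previous results

Randomized algorithms achieve a constant ratio in $\tilde O(nk)$ time, and $\Omega(nk)$ time is necessary [GMMO00, MP04]. The following deterministic bounds were known for $k$-median.

| Source | Time | Ratio |
|---|---|---|
| Mettu and Plaxton [MP03] | $\tilde O(n^2)$ | $O(1)$ |
| Guha et al. [GMMO00], as analyzed in [CF25] | $\tilde O(nk\delta)$, for $2\le\delta\le n/k$ | $\mathrm{poly}(\log(n/k)/\log\delta)$ |
| Costa and Farokhnejad [CF25] | $\tilde O(nk)$ | $O(\log(n/k))$ |

For $k$-means, [CF25] obtain ratio $O(\log^2(n/k))$ in $\tilde O(nk)$ time. They also prove the following lower bounds.

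**Theorem A [CF25].** *For $p\in\{1,2\}$, every deterministic $\tilde O(nk)$-time algorithm has ratio $\Omega\big((\log n/(\log k+\log\log n))^p\big)$. For every $\delta\ge1$, every deterministic $O(nk\delta)$-time $k$-median algorithm has ratio $\Omega(\log n/(\log k+\log\delta+\log\log n))$.*

Question 1 of [CF25] asks for the best ratio of a deterministic $k$-median algorithm running in $\tilde O(nk)$ time. For $k=\sqrt n$, for example, the answer was only known to lie between $\Omega(1)$ and $O(\log n)$. The trade-off for $k=1$ is understood through work of Wu and Chang [Wu14, Ch15, Ch16]. Recent deterministic algorithms for graph metrics [FNRS26] read every edge, so they need quadratic time on a general metric.

### New results

**Theorem 1.** *Let $p\in\{1,2\}$ and $q\ge1$, and put*
$$h=1+\frac{\log(n/k)}{\log q+\log\log n}.$$
*A deterministic algorithm computes an $O(h^p)$-approximation with at most $k$ centers in time $O(nk)+\tilde O(nq+k^2)$.*

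Taking $q=k$ and comparing with Theorem A answers the question for every $k$.

**Corollary 2.** *The best ratio achievable deterministically in $\tilde O(nk)$ time is*
$$\Theta\!\left(\frac{\log n}{\log k+\log\log n}\right)$$
*for $k$-median, and the square of this for $k$-means.*

Taking $q=k\delta\le n$ matches the whole $k$-median trade-off of Theorem A, up to polylogarithmic factors in the time. When $k$ is polynomial in $n$, the logarithmic overhead can be removed.

**Theorem 3.** *Fix $0<\varepsilon<1$ and $p\in\{1,2\}$. On inputs with unit weights, $\Delta\le n^{O(1)}$ and $k\ge n^\varepsilon$, a deterministic algorithm computes an $O(\varepsilon^{-p})$-approximation in $O(nk)$ time.*

We have not optimized the constants or the polylogarithmic factors.

### Method

Chrobak, Kenyon and Young [CKY06] analyzed the *reverse greedy* algorithm, which repeatedly deletes the center whose loss is smallest. Their key observation is that any center set contains a set of at most $k$ centers whose cost is larger by only an additive $2\,\mathrm{OPT}$. Averaging over the other centers then bounds the cost of each deletion.

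Costa and Farokhnejad applied this idea along a binary tree of subproblems, losing $O(\mathrm{OPT})$ per level. To match the lower bound, the tree should have fan-in $b=(k\log n)^{\Omega(1)}$. This raises two obstacles.

1. A level now takes about $nkb$ time. We pay for the factor $b$ by first shrinking the instance by more than that factor, at constant loss. This compression theorem (Section 3) is the main new ingredient.
2. Reverse greedy now only guarantees a loss of $O(\log b)\cdot\mathrm{OPT}$ per level. We reduce this to $O(\mathrm{OPT})$ by reinserting a few centers (Section 4).

## 2. Preliminaries

For a weighted set $Y\subseteq X$ and a nonempty $S\subseteq X$, put
$$c_Y(S)=\Big(\sum_{y\in Y}w(y)\,d(y,S)^p\Big)^{1/p}.$$
The objective is $c_X(S)^p$. A *comparison set* is any nonempty $M\subseteq X$ with $|M|\le k$. Comparison sets appear only in the analysis.

The *projection* of $M$ onto a nonempty set $R$ consists of one nearest point of $R$ for each point of $M$. It has at most $k$ points.

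**Lemma 4 (projection lemma [CKY06]).** *If $Q$ is the projection of $M$ onto $R$, then $c_Y(Q)\le c_Y(R)+2c_Y(M)$.*

*Proof.* Let $\mu\in M$ be nearest to $y$. Then
$$d(y,Q)\le d(y,\mu)+d(\mu,R)\le 2d(y,M)+d(y,R).$$
Apply Minkowski's inequality. ∎

*Moving* $Y$ by a map $\phi:Y\to X$ produces the weighted set $Y'=\phi(Y)$, in which each point carries the total weight of its preimages. Define
$$\operatorname{mov}(\phi)=\Big(\sum_{y\in Y} w(y)\,d(y,\phi(y))^p\Big)^{1/p}.$$
The triangle inequality and Minkowski's inequality give, for every $S$,
$$|c_Y(S)-c_{Y'}(S)|\le\operatorname{mov}(\phi).\tag{1}$$

We use one clustering algorithm as a black box.

**Theorem B [MP03].** *For $p\in\{1,2\}$, a deterministic algorithm computes an $O(1)$-approximation on a weighted $m$-point instance in $O(m^2+m\log\Delta)$ time.*

See also [MP04] for this form of the running time, and [MP04, DS24] for squared distances. We call this algorithm MP. By Lemma 4 with $R=Y$, there is an absolute constant $\gamma$ such that its output $T$ on $Y$ satisfies
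$$c_Y(T)\le\gamma\,c_Y(M)\quad\text{for every comparison set }M.\tag{2}$$

## 3. Deterministic compression

**Theorem 5.** *Let $Y\subseteq X$ have $m$ points, and let $s=2^L$ with $L$ an integer and $2\le s\le k$. In time $O(mk+ms^2\log^2n)$ one can deterministically compute $\phi:Y\to Y$ such that*
$$|\phi(Y)|\le 3mL/s+16ksL^2$$
*and, for every comparison set $M$ and every $r\ge0$,*
$$\big|\{y\in Y:d(y,\phi(y))>14r\}\big|\le2\,\big|\{y\in Y:d(y,M)>r\}\big|.\tag{3}$$

The algorithm builds groups of $1,2,4,\dots,s$ nearby points. Merging groups directly would increase their radius at every level. Instead, we use the old groups only as an index for finding close pairs, and we form new groups from measured distances. The index can miss a close pair only where many groups are crowded together, and there the points can be compressed at once.

### 3.1 Groups and blocks

The algorithm has a *clock* $r$, which starts at $0$ and never decreases. A *level-$i$ group* $G$ is a set of $2^i$ points together with an *anchor* $\alpha(G)\in Y$, which need not belong to $G$. We maintain
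$$d(y,\alpha(G))\le2r\quad\text{for all }y\in G.\tag{4}$$

For $0\le i<L$, put
$$g_i=8k(i+1)(i+2),\qquad n_i=2^ig_i .$$
A *level-$i$ block* consists of $g_i$ disjoint level-$i$ groups, so it has $n_i$ points. When a block is formed, we compute the following data, which never change afterwards.

**Neighbors.** Query all distances between the anchors of the block. For each group $G$, let $N(G)$ consist of the $s/2^i$ groups of the block whose anchors are nearest to $\alpha(G)$. The group $G$ itself is eligible, and ties are broken arbitrarily. There are enough groups because $s\le k\le g_i$. Let $\rho(G)$ be the largest distance from $\alpha(G)$ to the anchor of a group in $N(G)$. Then, for every group $G'$ of the block,
$$d(\alpha(G),\alpha(G'))<\rho(G)\ \Longrightarrow\ G'\in N(G).\tag{5}$$

**Lists.** For $x\in G$, let $\Lambda(x)$ be the union of the groups in $N(G)$. It has exactly $s$ points. Query $d(x,y)$ for every $y\in\Lambda(x)$.

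**Hubs.** We apply a filtering step in the style of Lin and Vitter [LV92]. Scan the groups in nondecreasing order of $\rho$. Select $G$ if $N(G)$ is disjoint from $N(G')$ for every previously selected $G'$. The anchors of the selected groups are the *hubs*. By disjointness, the block has at most $n_i/s$ hubs.

For every $G$ there is a selected $G'$, possibly $G$ itself, with $N(G)\cap N(G')\ne\emptyset$ and $\rho(G')\le\rho(G)$. Set $\operatorname{hub}(G)=\alpha(G')$. The triangle inequality through the anchor of a common neighbor gives
$$d(\alpha(G),\operatorname{hub}(G))\le2\rho(G).\tag{6}$$

### 3.2 The algorithm

There are pools $P_0,\dots,P_{L-1}$, where $P_i$ holds level-$i$ groups. At any moment each point is in exactly one of three states:

- *waiting* in a group of some pool;
- *live* in exactly one open block;
- permanently *retired* to some destination.

Initially every point waits in $P_0$ as a singleton group anchored at itself. The following rules are applied, in any order, as long as any of them applies. In the last three rules, $B$ is an open block of level $i$.

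- **Open.** If $P_i$ holds at least $g_i$ groups, remove $g_i$ of them and form an open block. Its points become live in it.
- **Retire.** If a group $G$ of $B$ has $\rho(G)\le6r$ and contains points live in $B$, retire those points to $\operatorname{hub}(G)$.
- **Promote.** Let $x$ be a point of $B$, live or not. Suppose its list $\Lambda(x)$ in $B$ contains at least $2^{i+1}$ points that are live in $B$ and within distance $2r$ of $x$. Take exactly $2^{i+1}$ of them. If $i+1<L$, put them in $P_{i+1}$ as a group with anchor $x$. If $i+1=L$, retire them to $x$.
- **Close.** If at most $2^{i+2}k$ points are live in $B$, return them to $P_0$ as singletons anchored at themselves, and discard $B$.

If no rule applies and some block is open, advance the clock to the least value at which a rule applies. Such a value exists, because the block has a live point and so Retire eventually applies. If no rule applies and no block is open, stop.

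Every group satisfies (4) when it is created, and hence at all later times. By (4) and (6),
$$\text{a point retired at clock value }r\text{ is within }2r+12r=14r\text{ of its destination.}\tag{7}$$

### 3.3 Analysis

**Lemma 6.** *At most $2m/n_i$ blocks of level $i$ are ever opened. In particular, the algorithm stops.*

*Proof.* Fix any moment. Let $E$ count the insertions of points into $P_0$ so far, including the initial $m$. After each insertion, a point enters at most one block of each level before it is inserted again. So at most $E/n_i$ blocks of level $i$ have been opened.

Each such block returns at most
$$2^{i+2}k=\frac{n_i}{2(i+1)(i+2)}$$
points to $P_0$. Therefore
$$E\le m+E\sum_{i\ge0}\frac1{2(i+1)(i+2)}=m+\frac E2,$$
and $E\le2m$. Finally, each block undergoes finitely many operations, because Retire and Promote shrink its live set. ∎

Put $z=\sum_{i<L}n_i$, so that $z\le 8kL(L+1)s\le16ksL^2$. For real $r\ge0$, let $A_r$ be the set of points not yet retired after all operations at clock values at most $r$.

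**Lemma 7.** *For every comparison set $M$ and every $r\ge0$,*
$$|A_r|\le z+2\,|\{y\in Y:d(y,M)>r\}|.$$

*Proof.* Consider the state after all operations at clock values at most $r$. By the way the clock advances, no rule applies in this state with clock value $r$. Since Open does not apply, at most $z$ points are waiting.

Let $B$ be an open block of level $i$, with live set $U$. Since Close does not apply, $|U|>2^{i+2}k$. For $\mu\in M$, put
$$U_\mu=\{y\in U:d(y,\mu)\le r\}.$$
We claim that $|U_\mu|<2^{i+1}$.

Assume $U_\mu$ is nonempty. Pick $x\in U_\mu$, and let $G$ be its group in $B$. Since Retire does not apply, $\rho(G)>6r$. Let $y\in U_\mu$ belong to the group $G'$ of $B$. Then $d(x,y)\le2r$, and (4) gives
$$d(\alpha(G),\alpha(G'))\le2r+2r+2r<\rho(G).$$
By (5), $y\in\Lambda(x)$. Thus every point of $U_\mu$ is live, lies in $\Lambda(x)$, and is within $2r$ of $x$. Since Promote does not apply at $x$, the claim follows.

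Hence fewer than $2^{i+1}k<|U|/2$ points of $U$ are within distance $r$ of $M$. So $|U|\le2|\{y\in U:d(y,M)>r\}|$. The live sets of different blocks are disjoint, and summing over the open blocks proves the lemma. ∎

**Proof of Theorem 5.**

*The map.* List the points in order of retirement, with the points that never retire at the end. There are at most $z$ of the latter, because they are all waiting when the algorithm stops. Let $Y_0$ consist of the last $\min(z,m)$ points of the list. Set $\phi(y)=y$ on $Y_0$, and map every other point to its destination.

*Distances.* By (7), every $y$ with $d(y,\phi(y))>14r$ lies in $A_r\setminus Y_0$. Both $A_r$ and $Y_0$ are suffixes of the list, so
$$|A_r\setminus Y_0|=\max(0,|A_r|-z).$$
Lemma 7 now gives (3).

*Image size.* By Lemma 6, each level has at most $(2m/n_i)(n_i/s)=2m/s$ hubs. Each Promote at the top level retires $s$ points, so these operations contribute at most $m/s$ destinations. The set $Y_0$ contributes at most $z$ points. The total is at most $3mL/s+16ksL^2$.

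*Time.* With linear-time selection [BFPRT73], the neighbors and hubs of a level-$i$ block are found in $O(g_i^2)$ time. Over all blocks this is $O(mk)$, because
$$\sum_{i<L}\frac{2m}{n_i}\,g_i^2\le16mk\sum_{i\ge0}\frac{(i+1)(i+2)}{2^i}=256\,mk .$$

To find applicable rules, we keep a heap of alarms. When a block opens, set an alarm for each of its groups $G$ at clock value $\rho(G)/6$. For each of its points $x$, set an alarm at $d(x,y)/2$ for every $y\in\Lambda(x)$. Alarms that are already due are served at the current clock value, and alarms of discarded blocks are ignored.

An alarm for $G$ applies Retire if possible. An alarm for $x$ scans $\Lambda(x)$ once and applies Promote at $x$ as often as possible. The live set of a block only shrinks, so these two rules can become applicable only when a corresponding alarm is due. Open and Close are triggered by counters.

By Lemma 6 there are $O(msL)$ alarms, and each takes $O(s+\log n)$ time. This totals $O(ms^2\log^2n)$, which also covers building the lists and maintaining the pools. ∎

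Multiplying (3) by $pr^{p-1}$ and integrating over $r\ge0$ gives
$$\sum_{y\in Y}d(y,\phi(y))^p\le2\cdot14^p\sum_{y\in Y}d(y,M)^p.\tag{8}$$

### 3.4 Weights

As in [MP04], we split the points into weight classes. Sort them as $x_1,\dots,x_n$ by nonincreasing weight, and let $\omega=w(x_{k+1})$. We may assume $\omega>0$, since otherwise $\{x_1,\dots,x_k\}$ has cost zero.

Let $d_-$ be the least distance between two of $x_1,\dots,x_{k+1}$, and let $d_+=\max_xd(x,x_1)$. For $j>k$, call $x_j$ *light* if $w(x_j)\le\omega(d_-/d_+)^p/n$. Split the other points $x_j$ with $j>k$ into $W=O(\log(n\Delta))$ classes, such that the weights within a class differ by a factor of at most 2. This preprocessing takes $O(n\log n+k^2)$ time.

**Corollary 8.** *Let $s=2^L$ with $L$ an integer and $2\le s<n$. In time $O(nk+ns^2\log^2n)$ one can compute $\phi:X\to X$ with*
$$|\phi(X)|=O(nL/s+Wks^2L^2)$$
*and $\operatorname{mov}(\phi)\le58\,c_X(M)$ for every comparison set $M$.*

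*Proof.* Map each of $x_1,\dots,x_k$ to itself, and map the light points to $x_1$. Apply Theorem 5 to each class, with $\max(k,s)$ in place of $k$. The time bound follows by summing over the classes. So does the size bound, using $\max(k,s)\le ks$.

Two of $x_1,\dots,x_{k+1}$ share a nearest point of $M$, so one of them is at distance at least $d_-/2$ from $M$. Hence $c_X(M)^p\ge\omega(d_-/2)^p$. The light points therefore contribute at most $\omega d_-^p\le2^pc_X(M)^p$ to $\operatorname{mov}(\phi)^p$.

By (8), the classes together contribute at most $4\cdot14^pc_X(M)^p$. Finally, $2^p+4\cdot14^p\le58^p$. ∎

## 4. Merging many solutions by reverse greedy

Put
$$H=\sum_{j=1}^n\frac1j,\qquad J=\lceil2\log(3H)\rceil,\qquad K=k(J+1)=O(k\log\log n).$$

**Lemma 9.** *Given a weighted set $Y$ and a nonempty $R\subseteq Y$, in time $O(|Y||R|\log n)$ one can compute $S\subseteq R$ with $|S|\le K$ such that, for every comparison set $M$,*
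$$c_Y(S)\le c_Y(R)+4c_Y(M).$$

*Proof.* If $|R|\le k$, return $R$. Otherwise write $f(S)=c_Y(S)^p$, $a=c_Y(R)$ and $u=c_Y(M)$.

*Deletion.* This phase follows [CKY06]. Start from $R_{|R|}=R$. For $j>k$, obtain $R_{j-1}$ from $R_j$ by deleting the center whose removal increases $f$ least. Let $a_j=c_Y(R_j)$, and let $Q_j$ be the projection of $M$ onto $R_j$. Then
$$\sum_{v\in R_j\setminus Q_j}\big(f(R_j\setminus\{v\})-f(R_j)\big)\le f(Q_j)-f(R_j).$$
Indeed, a point $y$ contributes to at most one term on the left, the one for its nearest center $v$. That contribution is at most its contribution to the right side, because $Q_j\subseteq R_j\setminus\{v\}$.

The sum has at least $j-k$ terms. Put $\theta=1/(j-k)$. Averaging and Lemma 4 give
$$a_{j-1}^p\le a_j^p+\theta\big((a_j+2u)^p-a_j^p\big).$$
Suppose $A\ge\max(a_j,u)$. The right side is at most $A+2\theta u$ if $p=1$, and at most $A^2+8\theta uA$ if $p=2$. In both cases $a_{j-1}\le A+4\theta u$. Starting from $A=a+u$ and summing the harmonic series, we get
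$$a_k\le a+u+4Hu\le a+5Hu .$$

The algorithm now computes $\Gamma=f(R_k)-f(R)$. For $t\ge1$ and $p\in\{1,2\}$ we have $(a+2tu)^p-a^p\le t^2((a+2u)^p-a^p)$. Taking $t=3H$ gives
$$\Gamma\le2^J\big((a+2u)^p-a^p\big).\tag{9}$$

*Repair.* We extend this coarse solution greedily, as in [LS17], using decreasing thresholds, as in [BV14]. Start with $S=R_k$. The *gain* of $v$ is
$$f(S)-f(S\cup\{v\})=\sum_{y\in Y}w(y)\max\{0,\ d(y,S)^p-d(y,v)^p\}.$$
Gains never increase as $S$ grows. In pass $j=1,\dots,J$, scan $R$ and add each point whose current gain exceeds $2^{-j}\Gamma/k$. End the pass early once it has added $k$ points. The final set has at most $K$ points.

Let $Q$ be the projection of $M$ onto $R$. We claim that after $j$ passes,
$$f(S)\le f(Q)+2^{-j}\Gamma .$$
For $j=0$ this holds because $f(R)\le f(Q)$. If pass $j$ adds $k$ points, then $f(S)$ falls by at least $2^{-j}\Gamma$, and the claim follows by induction. Otherwise, every point of $R$ has gain at most $2^{-j}\Gamma/k$ at the end of the pass. In that case
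$$f(S)-f(Q)\le f(S)-f(S\cup Q)\le\sum_{v\in Q}\big(f(S)-f(S\cup\{v\})\big)\le2^{-j}\Gamma .$$

The claim for $j=J$, Lemma 4, inequality (9) and the convexity of $t\mapsto t^p$ now give
$$f(S)\le2(a+2u)^p-a^p\le(a+4u)^p .$$

*Time.* For each $y\in Y$, sort $R$ by distance from $y$, and keep pointers to the first two surviving centers. The pointers advance $O(|Y||R|)$ times in total. From them, all the deletion costs of one step are computed in $O(|Y|)$ time. In the repair phase we maintain the values $d(y,S)$, so each of the $J$ passes takes $O(|Y||R|)$ time. ∎

The coefficient of $c_Y(R)$ in Lemma 9 is exactly 1, so the losses add along a tree of subproblems. The next lemma is the hierarchy of [CF25] with arbitrary fan-in.

**Lemma 10.** *Let $b\ge2$ be an integer and $D=\lceil\log_b(n/k)\rceil$. Given a weighted set $Y\subseteq X$, in time $O(|Y|\,bk\log^3n)$ one can compute $S\subseteq Y$ with $|S|\le K$ and $c_Y(S)\le4D\,c_Y(M)$ for every comparison set $M$.*

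*Proof.* Partition $Y$ into at most $b^D$ parts of size at most $k$. Give each part $A$ the center set $S_A=A$.

In each round, merge the parts $b$ at a time, with possibly fewer in the last merge. For a new part $A$, let $R_A$ be the union of the center sets of its constituents. Obtain $S_A$ by applying Lemma 9 to $(A,R_A)$. After at most $D$ rounds one part remains, and we return its center set.

For the current partition, put $\Phi=\big(\sum_Ac_A(S_A)^p\big)^{1/p}$. Initially $\Phi=0$. In any round, the new parts satisfy $\sum_Ac_A(R_A)^p\le\Phi_{\rm old}^p$. Lemma 9 and Minkowski's inequality give
$$\Phi_{\rm new}\le\Phi_{\rm old}+4\Big(\sum_Ac_A(M)^p\Big)^{1/p}=\Phi_{\rm old}+4c_Y(M).$$
This proves the cost bound.

Since $|R_A|\le bK$, a round takes $O(|Y|\,bK\log n)$ time. Both $D$ and $K/k$ are $O(\log n)$. ∎

## 5. Proofs of the main theorems

Let $M$ be an optimal solution, and let $u=c_X(M)$.

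### Proof of Theorem 1

*Parameters.* Form the weight classes of Section 3.4, and let
$$\lambda=\max(W,\lceil\log n\rceil)=O(\log(n\Delta)).$$
If $n/k<(2\lambda^4)^7$, run MP on $X$. This takes $\tilde O(k^2)$ time and gives a constant ratio.

Otherwise put
$$\beta=\min\{(n/k)^{1/7},\ 2\lambda^4q^{1/4}\}.$$
Let $b$ be the largest power of two not exceeding $\beta$, and let $s=b^2$. Then
$$\lambda^4\le b,\qquad b^7\le n/k,\qquad L=\log s\le\lambda .$$

*Algorithm.*

1. Apply Corollary 8 and move $X$ by the resulting map, obtaining $Y$.
2. Apply Lemma 10 to $Y$, obtaining $S$. Move each point of $Y$ to a nearest point of $S$, obtaining $Y'$.
3. Run MP on $Y'$ and return its output $T$, which has at most $k$ points.

*Time.* Step 1 takes $O(nk+nb^4\log^2n)=O(nk)+\tilde O(nq)$ time. Since
$$Wks^2L^2\le\lambda^3kb^4\le kb^5\le n/b^2,$$
it leaves $|Y|=O(n\lambda/b^2)$ points. Step 2 therefore takes $O(nk\lambda^4/b)=O(nk)$ time. Step 3 runs on at most $K$ points and takes $\tilde O(k^2)$ time.

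*Depth.* If $\beta=(n/k)^{1/7}$, then $b\ge\beta/2\ge\sqrt\beta$, so $D\le14$. Otherwise $b\ge\lambda^4q^{1/4}\ge(q\log n)^{1/4}$, so $D\le4h$. In both cases $D=O(h)$.

*Ratio.* The movement in Step 1 is at most $58u$, so $c_Y(M)\le59u$ by (1). The movement in Step 2 equals $c_Y(S)\le236Du$. Let $\nu=O(hu)$ be the sum of the two movements. By (1) and (2),
$$c_X(T)\le\nu+c_{Y'}(T)\le\nu+\gamma\,c_{Y'}(M)\le\nu+\gamma(u+\nu)=O(hu).$$
Raising this to the power $p$ proves the theorem. ∎

### Proof of Theorem 3

If $k\le\sqrt n$, apply Theorem 1 with $q=\sqrt k$. Then $h\le1+2/\varepsilon$. Since $k\ge n^\varepsilon$, the time is $O(nk)+\tilde O(n\sqrt k)=O(nk)$.

Now let $k>\sqrt n$. If $n/k<4^7$, then MP already runs in $O(nk)$ time. Otherwise, let $b\ge4$ be the largest power of two not exceeding $(n/k)^{1/7}$. Then
$$b^7\le n/k\le b^{14}\qquad\text{and}\qquad b^7<k .$$

Apply Theorem 5 to $X$ with $s=b^2$, and move $X$ accordingly. This takes $O(nk+nk^{4/7}\log^2n)=O(nk)$ time, and the movement is at most $28u$ by (8). Since $L=2\log b\le b$, the number of remaining points is $O(n/b+kb^4)=O(n/b)$.

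We finish with 14 rounds of the reduction of [GMMO00]. In each round, split the current weighted set $Y$ into as few parts of size at most $bk$ as possible. Run MP on each part, and move each point to a nearest center chosen for its part.

For an integer $j\ge1$, a round takes a set of at most $kb^j$ points to a set of at most $kb^{j-1}$ points. Since $n\le kb^{14}$, the set $T$ left after 14 rounds has at most $k$ points. We return $T$. Each round takes $O((n/b)(bk+\log\Delta))=O(nk)$ time.

Summing the $p$-th power of (2) over the parts shows that a round has movement at most $\gamma\,c_Y(M)$. By (1), it multiplies $c_Y(M)$ by at most $1+\gamma$. The total movement, including the initial compression, is therefore $O(u)$. The set $T$ has cost zero on the final weighted set, so (1) gives $c_X(T)=O(u)$. ∎

## References

- **[BFPRT73]** M. Blum, R. Floyd, V. Pratt, R. Rivest, R. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.* 7, 1973.
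- **[BV14]** A. Badanidiyuru, J. Vondrák. Fast algorithms for maximizing submodular functions. *SODA*, 2014.
- **[CF25]** M. Costa, E. Farokhnejad. Deterministic $k$-median clustering in near-optimal time. *ICALP*, 2025. arXiv:2504.15115.
- **[Ch15]** C.-L. Chang. Metric 1-median selection: query complexity vs. approximation ratio. arXiv:1509.05662.
- **[Ch16]** C.-L. Chang. Metric 1-median selection with fewer queries. arXiv:1612.08654.
- **[CKY06]** M. Chrobak, C. Kenyon, N. Young. The reverse greedy algorithm for the metric $k$-median problem. *Inform. Process. Lett.* 97, 2006. arXiv:cs/0504104.
- **[DS24]** M. Dupré la Tour, D. Saulpic. Faster and simpler greedy algorithm for $k$-median and $k$-means. arXiv:2407.11217.
- **[FNRS26]** S. Forster, Y. Nazari, R. Rao K. N., A. Skarlatos. Faster randomized and deterministic $k$-clustering on graphs. arXiv:2607.07615.
- **[GMMO00]** S. Guha, N. Mishra, R. Motwani, L. O'Callaghan. Clustering data streams. *FOCS*, 2000.
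- **[LS17]** E. Liberty, M. Sviridenko. Greedy minimization of weakly supermodular set functions. *APPROX*, 2017.
- **[LV92]** J.-H. Lin, J. S. Vitter. Approximation algorithms for geometric median problems. *Inform. Process. Lett.* 44, 1992.
- **[MP03]** R. Mettu, C. G. Plaxton. The online median problem. *SIAM J. Comput.* 32(3), 2003.
- **[MP04]** R. Mettu, C. G. Plaxton. Optimal time bounds for approximate clustering. *Machine Learning* 56, 2004. Conference version: arXiv:1301.0587.
- **[Wu14]** B. Y. Wu. On approximating metric 1-median in sublinear time. *Inform. Process. Lett.* 114, 2014.
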